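# A Short Proof of the Tight Approximation Factor for Multi-Leader Congestion Games with an Adversary

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a multi-leader congestion game with an adversary, each of $n$ players selects one of $m$ resources, and an attack budget is split evenly among the resources of maximum load. Harks, Henle, Klimm, Matuschke and Schedel proved that, for linear costs, a $K$-approximate pure Nash equilibrium always exists and can be found in polynomial time, where $K\approx1.1974$ is best possible. Their proof tracks a sequence of best responses through an extensive case analysis. We give a one-page proof that uses no dynamics: an extremal choice of two integers determines the equilibrium explicitly. The argument applies to all nonnegative nondecreasing cost functions, and it yields a running time that is polynomial in $m$ and $\log n$.

## 1 Introduction

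Crowded resources are slow, and in security applications they are also the most attractive targets. Harks et al. (2022, 2025) capture both effects in a game with several leaders and one follower. The leaders play a symmetric singleton congestion game. The follower then spends a fixed budget on the resources with the most users, and these users bear the damage.

The attack couples the costs of different resources, and pure Nash equilibria may cease to exist. The main theorem of Harks et al. determines exactly how much stability is lost. With linear costs, there is an efficiently computable profile in which no player can reduce her cost by a factor of more than $K\approx 1.1974$, and no smaller constant has this property.

Their proof inserts the players one at a time and restores stability by best responses. To show that this terminates, they classify which players can become dissatisfied after each type of move. This takes six auxiliary lemmas, several tables of load configurations and a nested case distinction. In this paper, we show that the equilibrium can be written down directly.

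### 1.1 Our Results and Proof Techniques

We reprove the theorem in full, including efficient computation and tightness (Theorem 3, Corollary 4 and Theorem 5). We also strengthen it in two ways. The costs may be arbitrary nonnegative nondecreasing functions, and the running time drops from $O(m\min\{m,n\}\,n)$ to $O(m\min\{m,n\}\log^2 n)$.

We view a resource as a stack of slots, one for each user. Without an adversary, the $n$ cheapest slots form an equilibrium. With an adversary, we must also decide on the maximum load $M$ and on the number $p$ of resources that attain it. Two inequalities single out the *admissible* pairs $(M,p)$, and we take a last one. From this pair we build one of two greedy profiles. Each possible deviation is then either ruled out by the greedy order or would exhibit a later admissible pair.

Our algorithm differs from that of Harks et al., whose formal statement (Theorem 3 in their arXiv version) names their own algorithm. To cover that formulation too, Appendix A gives a short, independent proof that their algorithm stops after polynomially many moves. The main text does not use the appendix.

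### 1.2 Related Work

The closest work is that of Harks et al. (2022, 2025), and our comparisons refer to its arXiv version. The constant $K$ and the instance in Theorem 5 are theirs. So is the observation that $K$ arises from a cycle of three improving moves, which reappears in inequality (3) below. They also show how to compute the best approximation factor of a given instance, a problem that we do not revisit. For identical linear costs, exact equilibria exist by a result of Harks, Klimm, and Matuschke (2020).

Treating the successive users of a resource as separately priced slots goes back to the potential function of Rosenthal (1973). That the cheapest slots give an equilibrium of a symmetric singleton game is folklore. The insertion technique used by Harks et al. comes from Milchtaich (1996) and Ackermann, Röglin, and Vöcking (2009). In the appendix, we count moves with the rank argument of Ieong et al. (2005). None of our proofs depends on a cited result.

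## 2 The Model

There are $n\ge1$ players, a set $[m]=\{1,\dots,m\}$ of resources and a budget $B>0$. Each resource $r$ has a nondecreasing cost function $f_r:\{1,2,\dots\}\to\mathbb R_{\ge0}$. The games of Harks et al. are those with $f_r(j)=a_rj$ and $a_r\ge 0$.

Every player selects one resource, and the *load* $\ell_r$ is the number of players on $r$. If exactly $p$ resources have maximum load, a player on $r$ pays
$$
\begin{cases}
f_r(\ell_r)+B/p & \text{if } \ell_r \text{ is the maximum load},\\
f_r(\ell_r) & \text{otherwise}.
\end{cases}
$$

**Definition 1.** Let $\alpha\ge1$. A unilateral deviation is *$\alpha$-improving* if the player's cost before it exceeds $\alpha$ times her cost after it. A profile without such a deviation is an *$\alpha$-approximate pure Nash equilibrium* ($\alpha$-PNE).

A *slot* is a pair $(r,j)$ with $r\in[m]$ and $j\ge1$. Its *level* is $j$ and its *price* is $f_r(j)$. We identify a profile with its set of occupied slots $\{(r,j):j\le\ell_r\}$. Thus a set of $n$ slots is a profile if, along with any slot, it contains all lower slots of the same resource. The players on $r$ *hold* the slot $(r,\ell_r)$, and a player who deviates to $r$ *enters* the slot $(r,\ell_r+1)$. Entering a slot costs at least its price.

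## 3 Computing $K$-approximate PNE

Let $K\approx1.1974$ be the unique real root of $x^3-x^2/2-1$. We use its definition in the form
$$K-\tfrac12=\frac1{K^2}. \tag{1}$$

### 3.1 An Algorithm Based on Admissible Pairs

For a level $j$, a number $p\in[m]$ and a threshold $t$, let
$$
\begin{aligned}
g(j,p)&:=(\text{the $p$-th smallest price on level } j)+B/p,\\
N(j,t)&:=\text{the number of slots with level}<j\text{ and price}<t.
\end{aligned}
$$
If the maximum load is $j$ and the $p$ cheapest slots of that level are occupied, then $g(j,p)$ is the highest cost of an attacked player.

**Definition 2.** The pair $(j,p)$ is *admissible* if

- **(A1)** $g(j,p)\le K\,g(j+1,1)$, and
- **(A2)** $N(j,g(j,p))\le n-p$.

Condition (A1) keeps the attacked players from moving up. Condition (A2) says that the other players are numerous enough to fill every slot that could tempt them to move down.

By monotonicity, (A1) always holds for $p=1$. In particular, $(1,1)$ is admissible. No pair $(n+1,p)$ is admissible, since the cheapest slot on level $n+1$ has $n$ slots beneath it, all of price less than $g(n+1,p)$. Hence the level $M$ required in the following algorithm exists.

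> **Algorithm 1.**
>
> 1. Find a level $M\le n$ that has an admissible pair while level $M+1$ has none. Let $p$ be maximal such that $(M,p)$ is admissible, and let $h:=g(M+1,1)$. Number the resources so that $f_1(M)\le\dots\le f_m(M)$. Call a slot *low* if its level is less than $M$.
> 2. If at least $n-p$ low slots have price at most $Kh$, return the $n-p$ cheapest low slots together with $(1,M),\dots,(p,M)$.
> 3. Otherwise, let the *weight* of a low slot be its price, and let the weight of a slot on level $M$ be $K$ times its price. Return the $n-1$ lightest of these slots together with a cheapest slot $(s,M+1)$ of level $M+1$.
>
> In steps 2 and 3, ties are broken by lower level first and then by lower resource index.

### 3.2 Correctness of Algorithm 1

**Theorem 3.** *Algorithm 1 returns a $K$-PNE. In particular, every instance has a $K$-PNE.*

*Proof.* Write $g_r:=g(M,r)=f_r(M)+B/r$. Note that $h\ge B$.

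**Case 1: the algorithm returns in step 2.** By (A2), the output contains every low slot of price less than $g_p$. This includes all slots beneath $(1,M),\dots,(p,M)$. So the output is a profile in which exactly the resources $1,\dots,p$ have the maximum load $M$. Entering level $M+1$ costs at least $h$.

*A player on a resource $r\le p$* pays at most $g_p$, and $g_p\le Kh$ by (A1). Entering a low slot costs her at least $g_p$. Entering $(r',M)$ with $r'>p$ costs her $f_{r'}(M)+B/p\ge g_p$. So she has no $K$-improving deviation.

*Any other player* pays the price $\lambda\le Kh$ of the low slot she holds. No free low slot is cheaper, and entering level $M$ costs her at least $g_{p+1}$. Suppose that $g_{p+1}<\lambda$. Then every low slot of price less than $g_{p+1}$ is one of the $n-p-1$ selected low slots other than hers. Together with $g_{p+1}<Kh$, this makes $(M,p+1)$ admissible, contrary to the choice of $p$. So she has no $K$-improving deviation either.

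**Case 2: the algorithm returns in step 3.** In this case,
$$\text{at most } n-p-1 \text{ low slots have price at most } Kh. \tag{2}$$
The pair $(M+1,1)$ satisfies (A1) and must therefore violate (A2). Thus at least $n$ slots of level at most $M$ have price less than $h$, and the $n$ lightest slots all have weight less than $Kh$. By (2), they include $p+1$ slots of level $M$. Hence $p<m$, and $(p+1,M)$ is among the $n$ lightest slots.

If $g_{p+1}\le Kh$, then (2) would make $(M,p+1)$ admissible. So $g_{p+1}>Kh$, and (1) gives
$$f_{p+1}(M)>Kh-\frac B2\ge\Bigl(K-\frac12\Bigr)h=\frac h{K^2}. \tag{3}$$

Let $Y$ be the set of the $n-1$ lightest slots. Its slots on level $M$ are $(1,M),\dots,(q,M)$ for some $q\ge p$. A low slot outside $Y$ is at least as heavy as $(p+1,M)$, so (3) implies that
$$\text{every low slot outside } Y \text{ has price greater than } h/K. \tag{4}$$
Moreover, $f_s(M)\le f_s(M+1)=h-B<f_{p+1}(M)$ by (3), so $s\le p$. Hence the output $Y\cup\{(s,M+1)\}$ is a profile, and $s$ is its only resource of maximum load.

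*A player on $s$* pays $h$. Entering level $M+1$ elsewhere costs her at least $h$, and entering a low slot costs more than $h/K$ by (4). Entering level $M$ leaves $q+1$ resources with the maximum load $M$, so it costs her at least $g_{q+1}$. Suppose that $g_{q+1}<h/K$. By (4), every low slot of price less than $g_{q+1}$ is then one of the $n-q-1$ low slots of $Y$. This makes $(M,q+1)$ admissible, contrary to the choice of $p$. So she has no $K$-improving deviation.

*Any other player* holds a slot of $Y$ and pays at most its weight $w<Kh$. It suffices to show that each of her deviations costs at least $w/K$. A free slot of level at most $M$ has weight at least $w$, and hence price at least $w/K$. Moving to $s$ costs at least $h>w/K$. Entering level $M+1$ on a resource other than $s$ costs at least $u:=g(M+1,2)$. Suppose that $u<w/K$. Then every slot of level at most $M$ and price less than $u$ is lighter than hers, so $N(M+1,u)\le n-2$. Together with $u<h\le K\,g(M+2,1)$, this makes $(M+1,2)$ admissible, contrary to the choice of $M$. ∎

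For the running time, we count each evaluation of a cost function, arithmetic operation and comparison as one step. The output is given as a load vector.

**Corollary 4.** *For $n\ge2$, Algorithm 1 can be implemented in $O(m\min\{m,n\}\log^2n)$ steps.*

*Proof.* Let $d:=\min\{m,n\}$. By (A2), only pairs $(j,p)$ with $p\le d$ can be admissible. The $d$ cheapest slots of a level are found in $O(md)$ steps, and a value $N(j,t)$ takes one binary search per resource. So all pairs of a level can be tested in $O(md\log n)$ steps.

Start with the levels $1$ and $n+1$ and bisect, always keeping a lower level that has an admissible pair and an upper level that has none. This finds $M$ and $p$ with $O(\log n)$ tests. The renumbering of the resources is only notational.

It remains to count low slots as above and to select at most $n$ first slots in a given order. If $m>n$, pick them one at a time in $O(nm)$ steps. If $m\le n$, note that the position of a slot in the order can be found with $m$ binary searches. An outer binary search for each resource then gives all loads in $O(m^2\log^2n)$ steps. ∎

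Rational arithmetic suffices for rational data, because for $u,v\ge0$ the numbers $u-Kv$ and $u^3-u^2v/2-v^3$ have the same sign.

### 3.3 Tightness of $\alpha=K$

We use the instance of Harks et al. and treat all of its profiles directly. This avoids their reduction to profiles with sorted loads.

**Theorem 5.** *There is an instance with linear costs, five players and three resources that has no $\alpha$-PNE for any $\alpha<K$.*

*Proof.* Let $B=1$ and $(a_1,a_2,a_3)=(0,\,1/(2K^2),\,1/K)$. We show that in every profile, some player can reduce a positive cost by a factor of at least $K$.

Moving to resource 1 costs at most $1$. So we are done if a player on resource 2 or 3 pays at least $K$. This happens if $\ell_3\ge2$, because $2/K>K$. It also happens if $\ell_2\ge3$ or $\ell=(2,2,1)$, because a player on resource 2 then pays at least $1/K^2+1/2=K$.

In all remaining profiles, $\ell_1\ge3$ and $\ell_3\le1$. If $\ell_3=0$, a player on resource 1 lowers her cost from $1$ to $1/K$ by moving to resource 3. If $\ell_3=1$, then $\ell_2\le1$, and the player on resource 3 lowers her cost from $1/K$ to at most $1/K^2$ by moving to resource 2. ∎

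## 4 Conclusion

A last admissible pair determines a $K$-approximate equilibrium, so no analysis of best-response sequences is needed. The proof uses only that costs are nonnegative and nondecreasing. Linear costs are therefore already the worst case within this class. The proof does rely on all players having the same resources available, and it does not address the extensions to asymmetric or matroid strategy spaces proposed by Harks et al.

## Appendix A: Termination of the Insertion Algorithm

This appendix is not needed for the results above. Let $f_r(j)=a_rj$ with $0\le a_1\le\dots\le a_m$, so that $g(j,r)=a_rj+B/r$. Write $h_j:=g(j+1,1)$, and call a player *unhappy* if she has a $K$-improving deviation.

The algorithm of Harks et al. inserts the players one by one, each on a best response. After each insertion, as long as there are unhappy players, one of maximum cost among them moves to a best response. Ties between movers go to the largest resource index, and ties between best responses go to the smallest.

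**Theorem A.1.** *This algorithm makes at most $O(n^2m)$ moves after each insertion, and hence computes a $K$-PNE in polynomial time.*

*Proof.* Among resources of equal load, the first is cheapest to enter. The last is most expensive to hold, and its players are unhappy if those on any of the others are. So the loads always satisfy $\ell_1\ge\dots\ge\ell_m$.

Consequently, while the maximum load is $L$, a player pays a fixed *value* for the slot $(r,j)$ that she leaves or enters. This value is $g(L,r)$ if $j=L$, and $a_rj$ if $j<L$. Rank these at most $nm$ slots by value. Every move that preserves $L$ lowers the sum of the ranks of the occupied slots, so at most $n^2m$ such moves occur in a row. It suffices to show that, once a player has been inserted, the subsequent moves change the maximum load at most once.

Call a profile with maximum load $L$, attained by $k$ resources, *safe* if nobody pays more than $Kh_L$ and every free slot below level $L$ has price at least $g(L,k)$. We need two facts.

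**(a)** *Suppose that a best response enters $(q,L)$, where $q\ge2$ and $L$ is the resulting maximum load. If no holder of a slot below level $L$ pays more than $Kh_L$, then the profile is safe.* Indeed, the player's cost $g(L,q)$ is the highest on level $L$. As she responded optimally, it is at most $h_L$ and at most the price of each free slot below level $L$.

**(b)** *A move from a safe profile preserves safety and the maximum load.* Nobody enters level $L+1$, which costs at least $h_L$. The holders of slots on level $L$ gain nothing on levels up to $L$, so the mover comes from below level $L$. If she enters level $L$, apply (a). Otherwise, she vacates a slot more expensive than the free slot she enters, and safety persists.

The first insertion causes no moves. For a later one, let $x$ be the $K$-PNE before the insertion, let $p$ resources have its maximum load $M$, and put $h:=h_M$. Nobody pays more than $Kh$ in $x$, since staying on or moving to resource 1 costs at most $h$.

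**Case 1: the new player enters level $M$.** The profile is safe by (a).

**Case 2: the new player enters a level below $M$.** The players on her resource are at a best response, and all other costs are unchanged. If a player's departure leaves the maximum load at $M$, none of her deviations has become cheaper. So a player can be unhappy only if $p=1$ and she is on resource 1.

For such a player, entering level $M$ is no improvement, and the levels below $M-1$ have not become cheaper. If she moves, she thus enters some $(q,M-1)$ with $q\ge2$. The holders of slots below level $M-1$ were not unhappy and could have entered this slot at cost $a_q(M-1)\le g(M-1,q)\le h_{M-1}$. So they pay at most $Kh_{M-1}$, and the profile is safe by (a).

**Case 3: the new player enters $(1,M+1)$.** Every slot below level $M$ that is free in $x$ then has price at least $h$. Call these slots *blocked*. Still, nobody pays more than $Kh$.

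Consider the moves made before anyone leaves resource 1 or enters level $M+1$. We claim that each of them goes from below level $M$ to level $M$. We also claim that nobody pays more than $Kh$, and that nobody outside resource 1 pays more than the price of any slot vacated so far.

By induction, the mover enters neither level $M+2$ nor a blocked or vacated slot, so she enters level $M$. She does not come from level $M$, where the free slots are no cheaper than the occupied ones. She has the highest cost outside resource 1, since anyone there with a higher cost would be unhappy too. This proves the claims, and it shows that the prices of the vacated slots are nonincreasing.

Now consider the next move, if there is one. If it enters $(2,M+1)$, or goes from resource 1 to level $M$, the profile is safe by (a). Otherwise, it goes from resource 1 to a slot below level $M$ of price less than $h/K$, which must be a vacated slot. The last vacated slot then also has price less than $h/K$. Its holder made a $K$-improving move to the last occupied slot $(q,M)$ of level $M$, so $a_qM<h/K^2$. By (1),
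$$g(M,r)\le h/K^2+B/2\le Kh\qquad\text{for } 2\le r\le q,$$
and also $g(M,1)\le h$.

At this point the maximum load is $M$, no blocked slot is occupied, and every occupied slot has value at most $Kh$. These three properties persist. Since there is one more player than in $x$ and no blocked slot is occupied, at least $p+1\ge2$ resources have load $M$. So a move cannot lower the maximum load. Moreover, a mover pays less than $h$ after her move, so she enters neither level $M+1$ nor a blocked slot, and her new slot has value less than $h$.

By (b), the maximum load changes at most once in each of the three cases. ∎
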